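\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wW}{\widetilde W}

\begin{document}

\title[Completeness for the Heun-Askey-Wilson operator]{Completeness of the algebraic Bethe ansatz\\ for the Heun-Askey-Wilson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe states of the Heun-Askey-Wilson operator are shown to factorize into an explicit function of one Askey-Wilson generator and the Baxter Q-polynomial of another. The off-shell relation conjectured by Baseilhac and Pimenta follows for every spin, once a shift of its dynamical label is restored. On every irreducible finite dimensional representation, diagonalizable or not, the T-Q relation gives the whole spectrum. Its solutions correspond bijectively to the eigenlines unless the gauge parameter belongs to an explicit finite set. The two conjectures of the same authors on the number of admissible solutions of the Bethe equations are proved for generic parameters, and shown to fail for special ones. For resonant couplings, an eigenvector may be missed by all the Bethe states. Nevertheless, every eigenvector of every Heun-Askey-Wilson operator with non-zero couplings is a limit of admissible on-shell Bethe states.
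\end{abstract}

\maketitle

{\small MSC: 81R50; 81R12; 33D45; 82B23.}

\section{Introduction}
The harmonic oscillator shows what it takes for a Bethe ansatz to be complete. Let $\hat x$ be the position operator, $\Omega$ the ground state and $Q(x)=\prod_{i=1}^M(x-x_i)$. The state $Q(\hat x)\Omega$ has definite energy exactly when
\[
Q''-2xQ'+2MQ=0,
\]
and evaluation at $x=x_i$ gives the Bethe equations $\sum_{j\neq i}(x_i-x_j)^{-1}=x_i$. Completeness rests on three facts. The map $Q\mapsto Q(\hat x)\Omega$ is injective. Each energy level comes with exactly one monic solution. The roots of that solution are simple, because a solution with a double root vanishes identically. We study these three facts at the top of the Askey scheme, where they are no longer automatic.

The Askey-Wilson algebra \cite{Z91} has generators $\tA,\tA^*$ and relations
\begin{equation}\label{aw}
[\tA,[\tA,\tA^*]_q]_{q^{-1}}=\rho\tA^*+\omega\tA+\eta,\qquad
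[\tA^*,[\tA^*,\tA]_q]_{q^{-1}}=\rho\tA+\omega\tA^*+\eta^*,
\end{equation}
where we take $\rho\ne0$. Its Heun-Askey-Wilson element \cite{BTVZ} is
\begin{equation}\label{I}
\mathsf I=\kappa\tA+\kappa^*\tA^*+\kappa_+\chi^{-1}[\tA,\tA^*]_q+\kappa_-\chi[\tA^*,\tA]_q .
\end{equation}
Baseilhac and Pimenta \cite{BP19} applied the modified algebraic Bethe ansatz to $\mathsf I$ when $\tA,\tA^*$ act as a Leonard pair in dimension $2s+1$. They treated a \emph{special} case ($\mathsf I$ proportional to $\tA$ or $\tA^*$), a \emph{diagonal} case ($\kappa_\pm=0$) and a \emph{generic} case. Their main result is that admissible solutions of the Bethe equations, meaning those with distinct symmetrized roots, produce vectors that satisfy the eigenvalue equation. Three statements are left there as conjectures.
\begin{itemize}
\item \emph{Conjecture 1} is an off-shell relation for $2s+1$ creation operators. The result in the generic case depends on it.
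\item \emph{Conjecture 2} says that in the special case there is one admissible solution, up to permutation, for each number of roots.
\item \emph{Conjecture 3} says that in the diagonal and generic cases there are $2s+1$ admissible solutions.
\end{itemize}
The existence of admissible solutions is again assumed in \cite[Hypotheses 1 and 2]{BP22} and used in \cite{BP25}. Related Heun operators are treated by Bethe ansatz in \cite{BCSV,BCV,BCCV}.

The closest rigorous results concern the open spin-$\frac12$ XXZ chain, whose inhomogeneous T-Q relation was introduced in \cite{CYSW}. The off-shell relation for that chain is proved in \cite{ABGP} by separation of variables. This covers $s=\frac12$ above, and it is remarked in \cite{BP19} that the method should extend. Completeness of the spectrum is proved in \cite{KMN} for generic inhomogeneities and non-resonant boundaries. The inhomogeneities that produce higher spins by fusion are excluded there.

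We use a different method, which needs no separated basis. It works on every irreducible finite dimensional representation of (\ref{aw}), including those that are not Leonard pairs. The main results are the following.
\vspace{1mm}

$(i)$ A Bethe state equals a scalar times $G\,Q(Z)\Omega$. Here $Z$ is the third Askey-Wilson generator, $Q$ is the Baxter polynomial, and $G$ is an operator with a factorized determinant (Theorem \ref{thm:fact}). Conjecture 1 follows for all $s$, with the conjectured constants. Its printed form has a misprint in a dynamical label, which must be corrected (Corollary \ref{cor:off} and Appendix \ref{app}).
\vspace{1mm}

$(ii)$ The T-Q relation gives the whole spectrum for all couplings. Its solutions correspond bijectively to the eigenlines if the gauge parameter avoids an explicit set of at most $4s$ points. This condition is also necessary when $\mathsf I$ is diagonalizable. Under an explicit condition, always met in the diagonal case, there are exactly $2s+1$ solutions counted with multiplicity (Theorem \ref{thm:comp}).
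\vspace{1mm}

$(iii)$ For each $s$ and each $q$ that is not a root of unity, Conjectures 2 and 3 hold for generic parameters. So do the existence statements in Hypotheses 1 and 2 of \cite{BP22}. In the generic case, Conjecture 3 holds for \emph{every} Leonard pair and generic couplings. Both conjectures fail for special parameters (Section \ref{s:count}).
\vspace{1mm}

$(iv)$ Completeness for all couplings is false: an eigenvector can be missed for every choice of gauge and reference state. It becomes true after taking limits. Every eigenvector of $\mathsf I$, for any non-zero couplings, is a limit of rescaled admissible on-shell Bethe states (Section \ref{s:res}).
\vspace{1mm}

Section \ref{s:rep} describes the representations, and Section \ref{s:fact} proves the factorization. Sections \ref{s:comp}, \ref{s:count} and \ref{s:res} establish $(ii)$, $(iii)$ and $(iv)$. Open questions are listed in Section \ref{s:persp}. Appendix \ref{app} translates our formulas into those of \cite{BP19}.
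\vspace{2mm}

{\bf Notations:} We fix $q\in\C^*$, not a root of unity, and an integer $N=2s\geq1$. We put
\[
[X,Y]_q=qXY-q^{-1}YX,\quad D=q^2-q^{-2},\quad \br c=c+c^{-1},\quad (c;q^2)_M=\prod_{i=0}^{M-1}(1-cq^{2i}).
\]
A property holds for \emph{generic} parameters if it holds outside the zero set of a non-zero Laurent polynomial in those parameters.

\section{Representations of the Askey-Wilson algebra}\label{s:rep}
This section introduces one family of representations, depending polynomially on its parameters, that contains all the irreducible ones. We describe it by tridiagonal matrices and by $q$-difference operators. Both descriptions are known \cite{Z91,TV,Hu,BP19}, and we include short proofs to fix the normalizations.

\subsection{Preliminaries}\label{ss:prel}
Write $\rho=-r^2D^2$ and set
\[
X=\frac{\tA}{r},\quad Y=\frac{\tA^*}{r},\quad \gamma_1=\frac{\eta^*}{r^3D^2},\quad\gamma_2=\frac{\eta}{r^3D^2},\quad \gamma_3=\frac{\omega}{r^2(q-q^{-1})D},
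\]
\begin{equation}\label{ZZ}
Z=\frac{[Y,X]_q}{D}+\gamma_3,\qquad Z'=\frac{[X,Y]_q}{D}+\gamma_3,\qquad X'=\frac{[Y,Z]_q}{D}+\gamma_1 .
\end{equation}
The relations (\ref{aw}) become
\begin{equation}\label{XY}
X=\frac{[Z,Y]_q}{D}+\gamma_1,\qquad Y=\frac{[X,Z]_q}{D}+\gamma_2 .
\end{equation}
Up to an additive constant, (\ref{I}) is
\begin{equation}\label{W}
W=kX+k^*Y+k_+Z'+k_-Z,
\end{equation}
with couplings $k=r\kappa$, $k^*=r\kappa^*$ and $k_\pm=r^2D\chi^{\mp1}\kappa_\pm$.

Let $m,n,\zeta\in\C^*$. For $j\in\mathbb Z$ define
\begin{gather*}
y_j=nq^{2j-N},\quad \theta_j=\br{y_j},\quad w_j=qy_j,\quad z_j=\zeta q^{2j-N},\quad h_j=\br{z_j},\\
d_j=(q^j-q^{-j})(q^{j-N-1}-q^{N+1-j})\big(\br m+\br{\zeta nq^{2j-N-1}}\big).
\end{gather*}
Let $V=V(m,n,\zeta)$ have basis $e_0,\dots,e_N$, put $e_{-1}=e_{N+1}=0$, and set
\begin{equation}\label{mod}
Ze_j=h_je_j+e_{j+1},\qquad Ye_j=\theta_je_j+d_je_{j-1}.
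\end{equation}
Define $X$ by the first relation in (\ref{XY}), with
\begin{equation}\label{gam}
\begin{gathered}
\br q\gamma_1=\br m\br{q^{N+1}}-\br n\br\zeta,\qquad \br q\gamma_2=\br n\br{q^{N+1}}-\br m\br\zeta,\\
\br q\gamma_3=\br\zeta\br{q^{N+1}}-\br m\br n .
\end{gathered}
\end{equation}
We use three results of Huang \cite[Lemma 4.3, Theorems 4.4 and 4.7]{Hu}. His $(A,B,C)$ and $(a,b,c)$ are our $(-Z,-Y,-X)$ and $(-\zeta,-n,-m)$.
\begin{itemize}
\item[(H1)] $V$ is a representation of (\ref{aw}) for all $m,n,\zeta$. The characteristic polynomial of $X$ has the roots $\br{mq^{2j-N}}$, $0\le j\le N$.
\item[(H2)] $V$ is irreducible if and only if none of the numbers $-m^{\pm1}n^{\pm1}\zeta^{\pm1}$ lies in $\{q^{1-N},q^{3-N},\dots,q^{N-1}\}$.
\item[(H3)] Every irreducible representation of dimension $N+1$ is isomorphic to some $V(m,n,\zeta)$. Inverting any of $m,n,\zeta$ preserves its isomorphism class.
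\end{itemize}
The reference state is $\Omega=e_0$. By (\ref{mod}), the map $F\mapsto F(Z)\Omega$ identifies $V$ with $\C[x]/(H)$, where
\[
H(x)=\prod_{j=0}^N(x-h_j).
\]
We say that $V$ is \emph{of Leonard type} if it is irreducible and $\theta_0,\dots,\theta_N$ are distinct. This holds for generic $(m,n,\zeta)$, and for every Leonard pair considered in \cite{BP19}.

The substitution
\begin{equation}\label{sym}
(X,Y,q,m,n,k,k^*)\longmapsto(Y,X,q^{-1},n,m,k^*,k)
\end{equation}
preserves the relations and fixes $Z$, $Z'$ and $W$. By (H1) and (H3) it acts on irreducible representations as indicated. It exchanges the two families $\epsilon=\pm$ of Bethe states in \cite{BP19}. We therefore state everything for $\epsilon=+$.

\subsection{Tridiagonal form}
Suppose that $\theta_0,\dots,\theta_N$ are distinct. By (\ref{mod}), for each $j\le N$ there is a unique monic polynomial $P_j$ of degree $j$ with $YP_j(Z)\Omega=\theta_jP_j(Z)\Omega$. Matrix entries $O_{ij}$ always refer to the basis $\{P_j(Z)\Omega\}$.

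\begin{lem}\label{lem:tri}
The matrices of $Z',X,Z,X'$ are tridiagonal, $Z_{j+1,j}=1$, and
\begin{align*}
(Z',Z,X')_{j+1,j}&=(w_j^{-1},w_j,w_j^{2})\,X_{j+1,j},\\
(Z',Z,X')_{j,j+1}&=(w_j,w_j^{-1},w_j^{-2})\,X_{j,j+1},\\
Z'_{jj}=Z_{jj},\qquad X'_{jj}&=X_{jj},\qquad \br q(X_{jj}-\gamma_1)=\theta_jZ_{jj}.
\end{align*}
If $V$ is of Leonard type, then $X_{j,j+1}\ne0$ for $0\le j<N$, and the $2N$ numbers $w_j^{\pm1}$, $0\le j<N$, are distinct.
\end{lem}
\begin{proof}
Put $c_{ij}=(q\theta_i-q^{-1}\theta_j)/D$. For $i\neq j$, (\ref{ZZ}) and (\ref{XY}) give
\[
Z_{ij}=c_{ij}X_{ij},\quad X_{ij}=c_{ji}Z_{ij},\quad Z'_{ij}=c_{ji}X_{ij},\quad X'_{ij}=c_{ij}Z_{ij}.
\]
One has $D^2(1-c_{ij}c_{ji})=(\theta_i-\theta_{j+1})(\theta_i-\theta_{j-1})$. This proves tridiagonality for generic $n$, and then by continuity whenever the $\theta_j$ are distinct. The formulas follow from $c_{j+1,j}=w_j$, $c_{j,j+1}=w_j^{-1}$, and the diagonal entries of the same relations.

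If $X_{j,j+1}=0$, the basis vectors of index greater than $j$ span a submodule. Finally, for $0\le i\le j<N$ we have $w_iw_j=y_iy_{j+1}\ne1$, because $\theta_i\ne\theta_{j+1}$.
\end{proof}

\subsection{$q$-difference operators}
Write $x=\br z$, and let $T_\pm$ be the substitution $z\mapsto q^{\pm2}z$. Define
\begin{gather*}
\phi(z)=\frac{(1+qnmz)(1+qnz/m)(1-z_0z)(1-z/z_N)}{y_0(1-z^2)(1-q^2z^2)},\\
\beta_X(x)=\frac{\br q(\gamma_2x+\br q\gamma_1)}{\br q^2-x^2},\qquad \beta_Y(x)=\frac{\br q(\gamma_1x+\br q\gamma_2)}{\br q^2-x^2},
\end{gather*}
and the operators
\begin{align*}
\sY&=\phi(z)T_++\phi(z^{-1})T_-+\beta_Y,\\
\sX&=q^{-1}z^{-1}\phi(z)T_++q^{-1}z\,\phi(z^{-1})T_-+\beta_X,\\
\sX'&=qz\,\phi(z)T_++qz^{-1}\phi(z^{-1})T_-+\beta_X .
\end{align*}

\begin{lem}\label{lem:diff}
For all $m,n,\zeta$, the operators $\sX,\sY,\sX'$ preserve $\C[x]$ and induce $X,Y,X'$ on $V=\C[x]/(H)$. Up to terms of lower degree, they send $x^j$ to $w_j^{-1}x^{j+1}$, $\theta_jx^j$ and $w_jx^{j+1}$, respectively.
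\end{lem}
\begin{proof}
We have $x\beta_Y=\br q(\beta_X-\gamma_1)$ and $x\beta_X=\br q(\beta_Y-\gamma_2)$. Comparing the coefficients of $T_\pm$ and $1$ then gives
\begin{equation}\label{rec}
[x,\sY]_q=D(\sX-\gamma_1),\quad [\sX,x]_q=D(\sY-\gamma_2),\quad [\sY,x]_q=D(\sX'-\gamma_1).
\end{equation}
Put $\tau=q^{-N}\br\zeta-qn\br m$. We claim that
\begin{equation}\label{init}
\sY1=\theta_0,\qquad \sX1=(x-\tau)/w_0 .
\end{equation}
These are two linear equations for $\phi(z)$ and $\phi(z^{-1})$. Solving them shows that (\ref{init}) is equivalent to
\begin{multline*}
(1+qn\br mz+q^2n^2z^2)(1-q^{-N}\br\zeta z+q^{-2N}z^2)\\
=(1-\tau z-y_0^2z^2)(1-q^2z^2)+\br qw_0z^2(\gamma_2+q\gamma_1z).
\end{multline*}
This identity holds coefficient by coefficient, by (\ref{gam}).

On $V$ we have $Y\Omega=\theta_0\Omega$ and
\[
X\Omega=\frac{e_1}{w_0}+\Big(\gamma_1+\frac{h_0\theta_0}{\br q}-\frac{d_1}{qD}\Big)\Omega .
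\]
The bracket equals $q^N\br m+q^{N-1}(q^N-q^{-N})/(\zeta n)=(h_0-\tau)/w_0$. Hence $X\Omega=w_0^{-1}(Z-\tau)\Omega$, in agreement with (\ref{init}).

The first two relations in (\ref{rec}) express $\sY(xF)$ and $\sX(xF)$ through $F$, $\sX F$ and $\sY F$. The relations (\ref{XY}) do the same on $V$. Induction on the degree proves the first assertion for $\sX$ and $\sY$, and the third relation in (\ref{rec}) gives it for $\sX'$. The leading terms follow from $\phi(z^{\pm1})\to y_0^{\pm1}$ and $\beta_X,\beta_Y\to0$ as $z\to\infty$.
\end{proof}

\section{Factorization of the Bethe states}\label{s:fact}
In this section the dynamical parameter is extracted from a string of creation operators, leaving a product of commuting factors. Up to a scalar factor (see Appendix \ref{app}), the creation operator of \cite{BP19} is
\begin{equation}\label{B}
B(x,t)=(1-tY+t^2)\,x-Z+t\br q(X-\gamma_1)-t^2Z' .
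\end{equation}
The off-shell Bethe states are
\[
\Psi_M(x_1,\dots,x_M;t)=B(x_1,t)\,B(x_2,q^2t)\cdots B(x_M,q^{2M-2}t)\,\Omega .
\]
When $\theta_0,\dots,\theta_N$ are distinct, let $G(t)$ be the diagonal matrix with entries
\begin{equation}\label{g}
g_j(t)=\prod_{i=j}^{N-1}(1-ty_i)\prod_{i=1}^{j}(1-t/y_i),\qquad 0\le j\le N .
\end{equation}
Thus $G(t)$ is a function of $Y$. Conjugation by a function of one generator also appears in Terwilliger's study of Leonard triples \cite{T16}.

\begin{lem}\label{lem:BG}
One has $B(x,t)\,G(q^2t)=(1-ty_N)(1-t/y_0)\,G(t)\,(x-Z)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:tri}, $B=B(x,t)$ is tridiagonal, with
\begin{align*}
B_{jj}&=(1-ty_j)(1-t/y_j)(x-Z_{jj}),\\
B_{j+1,j}&=-(1-t/y_j)(1-t/y_{j+1})Z_{j+1,j},\\
B_{j,j+1}&=-(1-ty_j)(1-ty_{j+1})Z_{j,j+1}.
\end{align*}
Put $c=(1-ty_N)(1-t/y_0)$. Since $g_j(q^2t)=\prod_{i=j+1}^N(1-ty_i)\prod_{i=0}^{j-1}(1-t/y_i)$, we have
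\begin{align*}
(1-ty_j)(1-t/y_j)\,g_j(q^2t)&=c\,g_j(t),\\
(1-t/y_j)(1-t/y_{j+1})\,g_j(q^2t)&=c\,g_{j+1}(t),\\
(1-ty_j)(1-ty_{j+1})\,g_{j+1}(q^2t)&=c\,g_j(t).
\end{align*}
These give the entries $(j,j)$, $(j+1,j)$ and $(j,j+1)$ of the claim.
\end{proof}

\begin{thm}\label{thm:fact}
In the basis $\{e_j\}$, the entries of $G(t)$ are polynomials in $t$ and Laurent polynomials in $m,n,\zeta$. Thus $G(t)$ is defined on every $V(m,n,\zeta)$. For all $M\ge0$ and $Q(x)=\prod_{i=1}^M(x-x_i)$,
\begin{equation}\label{fact}
(ty_M;q^2)_N\,\Psi_M(x_1,\dots,x_M;t)=(-1)^M(t/y_0;q^2)_M\,(ty_N;q^2)_M\,G(t)\,Q(Z)\Omega .
\end{equation}
In particular,
\begin{equation}\label{factN}
\Psi_N(x_1,\dots,x_N;t)=(-1)^N(t/y_0;q^2)_N\,G(t)\,Q(Z)\Omega .
\end{equation}
Moreover,
\begin{equation}\label{det}
\det G(q\sigma)=\prod_{j=0}^{N-1}(1-\sigma w_j)^{j+1}(1-\sigma/w_j)^{N-j}.
\end{equation}
\end{thm}
\begin{proof}
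Assume first that the $\theta_j$ are distinct. Apply Lemma \ref{lem:BG} $M$ times and use $G(q^{2M}t)\Omega=(ty_M;q^2)_N\Omega$. This gives (\ref{fact}). For $M=N$, cancelling a non-zero polynomial in $t$ gives (\ref{factN}). Formula (\ref{det}) follows from (\ref{g}).

Let $R=\C[m^{\pm1},n^{\pm1},\zeta^{\pm1}]$ and fix $x_1,\dots,x_N\in\C$. The coordinates of $\Psi_N$ lie in $R[t]$. By (\ref{factN}) they vanish at the $N$ distinct zeros of $(t/y_0;q^2)_N$, whose leading coefficient is a unit of $R$. Hence $G(t)Q(Z)\Omega$ has coordinates in $R[t]$. Taking $Q=x^N$ and $Q=x^N+x^j$ for $j<N$ gives an $R$-basis of $\bigoplus_j Re_j$. So $G(t)$ has entries in $R[t]$, and the identities extend to all parameters.
\end{proof}

The off-shell relation now reduces to the Cayley-Hamilton theorem. At $t=0$, this is the argument used for the diagonal case in \cite[Appendix C]{BP19}.

\begin{cor}\label{cor:off}
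For all $m,n,\zeta,t$ and distinct $x_0,\dots,x_N$,
\begin{multline*}
\Psi_{N+1}(x_0,\dots,x_N;t)\\
=(1-tnq^N)(1-tn^{-1}q^{3N})\sum_{i=0}^N\frac{H(x_i)}{\prod_{j\ne i}(x_i-x_j)}\,\Psi_N\big((x_j)_{j\neq i};t\big).
\end{multline*}
\end{cor}
\begin{proof}
Let $P=\prod_{i=0}^N(x-x_i)$. By (\ref{fact}),
\[
\Psi_{N+1}=(-1)^{N+1}(t/y_0;q^2)_{N+1}(1-ty_N)\,G(t)P(Z)\Omega .
\]
Since $H(Z)=0$ and $\deg(P-H)\le N$, Lagrange interpolation gives
\[
P(Z)=(P-H)(Z)=-\sum_iH(x_i)\prod_{j\ne i}\frac{Z-x_j}{x_i-x_j}.
\]
Now apply (\ref{factN}) to each term.
\end{proof}

\section{The Baxter T-Q relation and completeness}\label{s:comp}
Here we show that $G$ also intertwines $W$ with the operator of the T-Q relation. The spectral problem then becomes a problem about polynomials.

\subsection{Gauge and T-Q relation}
A \emph{gauge} for $W$ is a factorization
\begin{equation}\label{p}
p(w):=k+k_-w+k_+w^{-1}=(1-\sigma/w)(a+bw).
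\end{equation}
Thus $\sigma$ is a root of $k_-\sigma^2+k\sigma+k_+$, and $b=k_-$, $a=k+\sigma k_-$. The special case is $\sigma=a=b=0$, and the diagonal case is $\sigma=b=0$, $a=k\neq0$. In both, $G(q\sigma)=1$. A gauge exists unless $k=k_-=0\neq k_+$. For irreducible $V$ that case is covered by replacing $q$ with $q^{-1}$, which preserves (\ref{aw}) and exchanges $Z$ and $Z'$.

Define
\begin{equation}\label{Wt}
\wW=aX+(b-\sigma a)Z-\sigma bX'+k^*Y .
\end{equation}
By Lemma \ref{lem:diff}, $\wW$ is induced by the following operator on $\C[x]$:
\begin{gather*}
\DD=f(z)\phi(z)T_++f(z^{-1})\phi(z^{-1})T_-+k\beta_X+k^*\beta_Y+(k_++k_-)x,\\
f(z)=aq^{-1}z^{-1}+k^*-\sigma b\,qz .
\end{gather*}
It satisfies
\[
\DD x^j=\delta_jx^{j+1}+\text{lower terms},\qquad \delta_j=(1-\sigma w_j)(a+bw_j)/w_j .
\]
A \emph{solution of the T-Q relation} is a monic polynomial $Q$ of degree $M\le N$, together with $\Lambda\in\C$, such that
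\begin{equation}\label{TQ}
\DD Q=\Lambda Q+\delta_MH .
\end{equation}
For $M<N$, comparing degrees forces $\delta_M=0$. This is the analogue of the boundary constraint of \cite{CLSW}.

Suppose that $M=N$ or $\delta_M=0$, and write $Q=\prod_i(x-x_i)$. The \emph{Bethe equations} are
\begin{equation}\label{BE}
(\DD Q-\delta_MH)(x_i)=0,\qquad i=1,\dots,M .
\end{equation}
A solution is \emph{admissible} if the $x_i$ are distinct. The polynomial $\DD Q-\delta_MH$ has degree at most $M$. Therefore the admissible solutions of (\ref{BE}), up to permutation, are exactly the solutions of (\ref{TQ}) with simple roots.

The normalized Bethe state attached to $Q$ is
\[
\Phi(Q)=G(q\sigma)\,Q(Z)\Omega ,
\]
and the set of \emph{resonant} values of $\sigma$ is
\[
\mathcal R=\{w_j^{\pm1}:0\le j<N\}=\{n^{\pm1}q^{1-N},n^{\pm1}q^{3-N},\dots,n^{\pm1}q^{N-1}\}.
\]
By Theorem \ref{thm:fact},
\[
\prod_{j=M}^{N-1}(1-\sigma w_j)\;\Psi_M(x_1,\dots,x_M;q\sigma)=(-1)^M(q\sigma/y_0;q^2)_M\,\Phi(Q).
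\]
So for $\sigma\notin\mathcal R$, passing from $\Psi_M$ to $\Phi(Q)$ only removes a scalar factor independent of the roots.

\subsection{The completeness theorem}
\begin{thm}\label{thm:comp}
Let $m,n,\zeta\in\C^*$ and $\sigma,a,b,k^*\in\C$ be arbitrary.
\begin{enumerate}
\item[(a)] Every solution of (\ref{TQ}) satisfies $W\Phi(Q)=\Lambda\Phi(Q)$. The values of $\Lambda$ that occur in solutions are exactly the eigenvalues of $W$.
\item[(b)] If $\sigma\notin\mathcal R$, then $Q\mapsto\C\Phi(Q)$ is a bijection from the solutions of (\ref{TQ}) onto the lines of eigenvectors of $W$. If $\sigma\in\mathcal R$, all the vectors $\Phi(Q)$ lie in one proper subspace of $V$.
\item[(c)] Suppose that $\delta_0\cdots\delta_{N-1}\ne0$. Then every solution has degree $N$. The algebra generated by $\Lambda$ and the coefficients of $Q$, subject to (\ref{TQ}), is
\[
\C[\Lambda]/\big(\det(\Lambda-W)\big).
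\]
Thus each eigenvalue has exactly one solution, whose multiplicity is the algebraic multiplicity of that eigenvalue.
\end{enumerate}
In the diagonal case, the hypothesis of {\rm(c)} and the condition $\sigma\notin\mathcal R$ always hold.
\end{thm}
Describing multiplicities by an isomorphism of algebras, as in (c), follows the point of view of \cite{MTV}.
\begin{proof}
We first prove
\begin{equation}\label{WG}
W\,G(q\sigma)=G(q\sigma)\,\wW .
\end{equation}
Both sides are polynomial in the parameters, so we may assume that the $\theta_j$ are distinct. Put $\tilde p(w)=(1-\sigma w)(a+bw)$. Lemma \ref{lem:tri} gives $W_{jj}=\wW_{jj}$ and
\begin{equation}\label{ent}
\begin{aligned}
W_{j+1,j}&=p(w_j)X_{j+1,j},&\qquad W_{j,j+1}&=p(w_j^{-1})X_{j,j+1},\\
\wW_{j+1,j}&=\tilde p(w_j)X_{j+1,j},&\wW_{j,j+1}&=\tilde p(w_j^{-1})X_{j,j+1}.
\end{aligned}
\end{equation}
By (\ref{g}), $(1-\sigma/w_j)\,g_j(q\sigma)=(1-\sigma w_j)\,g_{j+1}(q\sigma)$. With (\ref{p}), this proves (\ref{WG}) entry by entry. Since $G(q\sigma)$ is generically invertible, we also get
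\begin{equation}\label{char}
\det(\Lambda-W)=\det(\Lambda-\wW)\qquad\text{for all values of the parameters.}
\end{equation}

Each line in $V$ contains exactly one vector $Q(Z)\Omega$ with $Q$ monic of degree at most $N$. This vector is an eigenvector of $\wW$ with eigenvalue $\Lambda$ if and only if $H$ divides $\DD Q-\Lambda Q$. By comparing degrees, this is equivalent to (\ref{TQ}). Parts (a) and (b) now follow from (\ref{WG}), (\ref{char}) and (\ref{det}).

For (c), no solution has degree $M<N$, because $\delta_M\ne0$. Write $Q=x^N+\sum_{j<N}Q_jx^j$. In (\ref{TQ}), the coefficient of $x^{j+1}$ expresses $\delta_jQ_j$ as a polynomial in $\Lambda$ and the $Q_i$ with $i>j$. The coefficients of $x^N,\dots,x$ thus determine a unique polynomial $Q(x;\Lambda)$. The remaining equation is $c(\Lambda)=0$, where
\[
(\wW-\Lambda)\,Q(Z;\Lambda)\Omega=c(\Lambda)\,\Omega .
\]
In the basis $\{Z^j\Omega\}$, the matrix $\wW$ is upper Hessenberg with subdiagonal $\delta_0,\dots,\delta_{N-1}$. Cramer's rule for the last coordinate, which equals $1$, gives
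\[
c(\Lambda)=-\det(\Lambda-\wW)/(\delta_0\cdots\delta_{N-1}).
\]
Together with (\ref{char}) this proves (c). In the diagonal case, $\sigma=0$ and $\delta_j=k/w_j$.
\end{proof}

We keep the notation $Q(x;\Lambda)$. Its coefficients are polynomials in $\Lambda$, $m^{\pm1}$, $n^{\pm1}$, $\zeta^{\pm1}$, the four coefficients in (\ref{Wt}), and $(\delta_0\cdots\delta_{N-1})^{-1}$.

\section{Admissible solutions of the Bethe equations}\label{s:count}
It remains to decide when the roots of $Q$ are simple. In each case we find a point of the parameter space where the roots are explicit. Call a monic polynomial $Q$ \emph{regular} if
\[
\sd(Q):=\operatorname{disc}(Q)\,Q(2)\,Q(-2)\,Q(\br q)\,Q(-\br q)\neq0 .
\]
A regular solution is admissible. It also avoids the points where the prefactors in \cite{BP19,BP22} vanish or have poles as functions of the roots.

\subsection{The special case}
\begin{thm}\label{thm:sp}
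Let $W=Y$ and $0\le M\le N$. If $\theta_0,\dots,\theta_N$ are distinct, then (\ref{BE}) has at most one admissible solution up to permutation. It has one if and only if $P_M$ has simple roots. For generic $(m,n,\zeta)$, all the $P_M$ are regular.
\end{thm}
\begin{proof}
Here $\DD=\sY$, and $P_M$ is the only solution of (\ref{TQ}) of degree $M$. The function $\sd(P_M)$ is rational in $(m,n,\zeta)$ and has no pole where the $\theta_j$ are distinct. For $M\geq1$, take $n,\zeta$ generic and $m=-\zeta nq^{2M-N-1}$. Then $d_M=0$, so $Ye_M=\theta_Me_M$ and $P_M=\prod_{j<M}(x-h_j)$. This polynomial is regular. Hence $\sd(P_M)$ is not identically zero.
\end{proof}

\begin{example}
Genericity cannot be dropped. Take $N=2$ and $n=\zeta=\mathrm i$. Then $(\theta_0,\theta_1,\theta_2)=(h_0,h_1,h_2)=(-\mathrm iD,0,\mathrm iD)$ and $d_1=d_2=-(q-q^{-1})D(\br m-\br q)$. From (\ref{mod}),
\[
P_2=x^2+\mathrm i(q-q^{-1})\br m\,x-\tfrac12(q-q^{-1})^2\big(\br m^2-\br q^2\big).
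\]
Its discriminant is $(q-q^{-1})^2(\br m^2-2\br q^2)$. Let $q=2$ and $\br m=5/\sqrt2$. By (H1) and (H2), $V$ is irreducible and $X,Y$ have simple spectra, so they form a Leonard pair \cite[Theorem 6.2]{TV}. Yet there is no admissible solution with two roots.
\end{example}

\subsection{The diagonal case}
\begin{thm}\label{thm:d}
Let $W=kX+k^*Y$ with $k\neq0$. For generic $(m,n,\zeta)$, the following holds at $k^*=0$ and for all but finitely many values of $k^*/k$. The spectrum of $W$ is simple, and the Bethe equations have exactly $N+1$ admissible solutions up to permutation. These solutions are regular, and their Bethe states form an eigenbasis.
\end{thm}
\begin{proof}
Normalize $k=1$, and first let $k^*=0$. By (H1) and Theorem \ref{thm:comp}(c), the solutions of (\ref{TQ}) are $Q(x;\br{mq^{2j-N}})$ for $0\le j\le N$. For each $j$, the value of $\sd$ on this solution is a Laurent polynomial in $(m,n,\zeta)$. We show that it is non-zero.

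Put $i=N-j$. Take $\zeta$ generic, $n=q$ and $m=-z_i$. Then $\br{mq^{2j-N}}=-\br\zeta$, and the numerator of $\phi(z)$ is
\[
(1-z_{i+1}z)(1-z/z_{i-1})(1-z_0z)(1-z/z_N).
\]
Let $Q=H/(x-h_i)$. For $0\le l\le N$,
\[
(\sX Q)(h_l)=\frac{\phi(z_l)}{qz_l}\,Q(h_{l+1})+\frac{z_l\phi(z_l^{-1})}{q}\,Q(h_{l-1})+\beta_X(h_l)\,Q(h_l).
\]
We have $Q(h_{l+1})=0$ unless $l\in\{i-1,N\}$, and in those cases $\phi(z_l)=0$. We have $Q(h_{l-1})=0$ unless $l\in\{i+1,0\}$, and in those cases $\phi(z_l^{-1})=0$. Also $Q(h_l)=0$ unless $l=i$. Since $h_i=-\br m$ and $\br n=\br q$, (\ref{gam}) gives $\beta_X(h_i)=-\br\zeta$.

Thus $\sX Q+\br\zeta Q$ vanishes at the $N+1$ distinct roots of $H$. This means that $Q=Q(x;-\br\zeta)$, and this polynomial is regular.

Now fix $(m,n,\zeta)$ such that $X$ has simple spectrum and these $N+1$ Laurent polynomials do not vanish. Consider the discriminant of $\det(\Lambda-W)$, and the product of $\sd(Q(x;\Lambda))$ over the eigenvalues $\Lambda$. Both are polynomials in $k^*$, and neither vanishes at $k^*=0$. Theorem \ref{thm:comp} completes the proof.
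\end{proof}

For a Leonard pair the set of exceptional ratios is never empty. Indeed, the discriminant of $\det(\Lambda-X-k^*Y)$ has degree $N(N+1)$ in $k^*$. At its zeros, Theorem \ref{thm:comp}(c) leaves at most $N$ solutions.

\subsection{The generic case}
Here no genericity of the representation is needed.

\begin{thm}\label{thm:g}
Let $V$ be any representation of Leonard type. For generic $(k,k^*,k_+,k_-)$ and for both choices of $\sigma$, the spectrum of $W$ is simple, and the Bethe equations with $M=N$ have exactly $N+1$ admissible solutions up to permutation. These solutions are regular, and their states $\Psi_N(x_1,\dots,x_N;q\sigma)$ form an eigenbasis. The same holds when $(m,n,\zeta)$ and the couplings are jointly generic.
\end{thm}
\begin{proof}
Write $\wW=c_0X+c_1Z+c_2X'+k^*Y$, so that $\tilde p(w)=c_0+c_1w+c_2w^2$. Regard $c=(c_0,c_1,c_2)$ and $k^*$ as independent variables, and put $F=\det(\Lambda-\wW)$.

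\emph{Step 1: $F$ is irreducible in $\C[\Lambda,c,k^*]$.} At $c=0$ we have $F=\prod_j(\Lambda-k^*\theta_j)$, a product of distinct linear forms. The irreducible factors of $F$ can be taken monic in $\Lambda$, so they partition the indices $0,\dots,N$. We show that $j$ and $j+1$ belong to the same factor.

Let $\pi(w)$ be the product of $w-w_l$ over $l\in\{j-1,j+1\}\cap\{0,\dots,N-1\}$. Restrict to $\tilde p=\lambda\pi$ with $\lambda$ variable. By (\ref{ent}), $\wW$ is then block triangular, with a diagonal block on the indices $j,j+1$. The characteristic polynomial of this block is
\[
L_jL_{j+1}-\lambda^2\,\pi(w_j)\pi(w_j^{-1})X_{j+1,j}X_{j,j+1},
\]
where $L_l$ is a linear form with $L_l\equiv\Lambda-k^*\theta_l$ modulo $\lambda$. By Lemma \ref{lem:tri}, the product multiplying $\lambda^2$ is non-zero. The forms $L_j,L_{j+1},\lambda$ are independent, so this quadratic form has rank three and is irreducible. It therefore divides the restriction of one irreducible factor of $F$. Setting $\lambda=0$ shows that this factor contains both $j$ and $j+1$.

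\emph{Step 2: one regular solution.} Take $\tilde p(w)=(1-w_0w)(1-w/w_N)$. Then $\delta_N=0$, and $\delta_0\cdots\delta_{N-1}\ne0$ by Lemma \ref{lem:tri}. For generic $\alpha_0\in\C^*$ put $\alpha_j=\alpha_0q^{2j}$, and choose $qk^*=-\alpha_0-\alpha_{N-1}^{-1}$. Since $c_0=1$ and $c_2=q^{-2N}$,
\[
f(z)=(qz)^{-1}(1-\alpha_0z)(1-z/\alpha_{N-1}).
\]
Let $Q=\prod_{j=0}^{N-1}(x-\br{\alpha_j})$. For $0\le j<N$,
\[
(\DD Q)(\br{\alpha_j})=f(\alpha_j)\phi(\alpha_j)\,Q(\br{\alpha_{j+1}})+f(\alpha_j^{-1})\phi(\alpha_j^{-1})\,Q(\br{\alpha_{j-1}})=0,
\]
because $f(\alpha_{N-1})=f(\alpha_0^{-1})=0$. Hence $Q$ is a regular solution of (\ref{TQ}).

\emph{Step 3: conclusion.} By Step 2, $\sd(Q(x;\Lambda))$ is defined and non-zero at some point of the hypersurface $F=0$. By Step 1, its resultant with $F$ with respect to $\Lambda$ is therefore non-zero. The discriminant of $F$ is also non-zero, as one sees at $c=0$.

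The map $(\sigma,a,b)\mapsto c$ has dense image. So the following are non-zero rational functions of $(\sigma,a,b,k^*)$: this resultant, this discriminant, $\delta_0\cdots\delta_{N-1}$, $\det G(q\sigma)$ and $(q\sigma/y_0;q^2)_N$. Where they are all defined and non-zero, Theorem \ref{thm:comp} and (\ref{factN}) give the stated conclusions.

The remaining set has dimension at most three. Its image in the four-dimensional space of couplings therefore lies in a hypersurface. All the functions used are also rational in $(m,n,\zeta)$, so the same argument proves the last sentence.
\end{proof}

\section{Resonant couplings}\label{s:res}
When one gauge is resonant, one may try the other root $\sigma$, the other extremal eigenvector of $Y$ as reference state, or the family $\epsilon=-$. We show that all these attempts can fail at once. We then prove that taking limits recovers every eigenvector.

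\subsection{An eigenvector missed in every gauge}
\begin{example}\label{ex:miss}
Let $N=2$, $n=qw$ and $m=w/q$, with $w,\zeta$ generic. Then $X,Y$ form a Leonard pair. Take
\[
W=Z+w^2Z'-2w(X+Y).
\]
The only gauge is $\sigma=w=w_0$, $a=-w$, $b=1$. By (\ref{g}), $g_1(q\sigma)=g_2(q\sigma)=0$. So every $\Phi(Q)$, and in particular every state $\Psi_2$, is a multiple of $\Omega$.

Changing the reference state replaces $n$ by $n^{-1}$ and reverses the eigenbasis of $Y$. By (\ref{g}), this leaves the operator $G$ unchanged. The data are invariant under (\ref{sym}). Hence all the states $\Phi(Q)$ of the family $\epsilon=-$ are multiples of a single vector $\Omega^-$.

The eigenvalue of $W$ on $\Omega$ is $\DD1$. It is computed from (\ref{init}) and $q\sX+q^{-1}\sX'=x\sY+\br q\gamma_1$. The eigenvalue on $\Omega^-$ follows by (\ref{sym}). The third eigenvalue follows from
\[
\operatorname{tr}W=(q^2+1+q^{-2})\big((1+w^2)\br\zeta-2w\br m-2w\br n\big).
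\]
Up to terms independent of $\zeta$, the three eigenvalues are
\[
(q^{-2}+q^2w^2)\br\zeta,\qquad(q^2+q^{-2}w^2)\br\zeta,\qquad(1+w^2)\br\zeta .
\]
They are distinct. So the third eigenvector is not of the form $\Phi(Q)$, for any gauge and any of the four reference states.
\end{example}

\subsection{Completeness for all couplings}
\begin{thm}\label{thm:lim}
Let $m,n,\zeta\in\C^*$ and $(k,k^*,k_+,k_-)\neq0$ be arbitrary, and let $\psi$ be any eigenvector of $W$. There is a sequence of parameters converging to the given ones, each with a gauge and a regular solution of the Bethe equations, such that suitable multiples of the corresponding states $\Psi_N$ converge to $\psi$. If $V$ is of Leonard type, $(m,n,\zeta)$ can be kept fixed.
\end{thm}
\begin{proof}
If $V$ is of Leonard type, let $\mathcal P=\C^4\setminus\{0\}$ be the space of couplings. Otherwise let $\mathcal P=(\C^4\setminus\{0\})\times(\C^*)^3$, so that $(m,n,\zeta)$ varies too. Put $d=\dim\mathcal P$ and
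\[
\mathcal E=\{(P,\Lambda,[\psi])\in\mathcal P\times\C\times\mathbb P^N:\ W\psi=\Lambda\psi\}.
\]
Locally, $\mathcal E$ is cut out by $N+1$ equations in a smooth variety of dimension $d+N+1$. So each irreducible component of $\mathcal E$ has dimension at least $d$.

We claim that for $l\geq2$, the set $\mathcal P_l$ of parameters at which $W$ has an eigenspace of dimension $l$ has codimension at least $l$.

If $p\equiv0$, which is a condition of codimension three, then $W=k^*Y$ with $k^*\ne0$. No three of the $\theta_j$ coincide, so $l=2$ and the claim holds on this locus.

Suppose that $p\not\equiv0$. By Lemma \ref{lem:diff} and (\ref{ZZ}), $W$ is upper Hessenberg in the basis $\{Z^j\Omega\}$, with subdiagonal entries $p(w_j)/w_j$. An eigenspace of dimension $l$ forces at least $l-1$ of these entries to vanish. Since $p$ has at most two zeros, $l\le3$. We obtain $l-1$ independent linear conditions on the couplings. One further condition arises in each of the two remaining cases.
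\begin{itemize}
\item If the representation is not of Leonard type, then $(m,n,\zeta)$ lies in a hypersurface.
\item If it is of Leonard type, then the tridiagonal matrix (\ref{ent}) must also have a zero on its superdiagonal. By Lemma \ref{lem:tri}, $p$ then vanishes at some $w_j^{-1}$, which differs from every $w_i$. Thus $l=2$, and there are two independent conditions.
\end{itemize}
This proves the claim.

Let $\mathcal S\subset\mathcal P$ be a hypersurface outside which the conclusions of Theorem \ref{thm:g} hold. The part of $\mathcal E$ lying over $\mathcal S$ has dimension at most
\[
\max\Big(d-1,\ \max_{l\geq2}\,(\dim\mathcal P_l+l-1)\Big)=d-1 .
\]
It therefore contains no component of $\mathcal E$. Its complement is Zariski open and dense in $\mathcal E$, hence dense in the usual topology. By Theorem \ref{thm:g}, every point of this complement is the line spanned by the state $\Psi_N$ of a regular solution.
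\end{proof}

\section{Perspectives}\label{s:persp}
Three questions are not settled here.
\vspace{1mm}

$\bullet$ Theorem \ref{thm:d} assumes a generic Leonard pair, whereas Theorem \ref{thm:g} applies to all of them. We do not know whether, in the diagonal case, every Leonard pair has $N+1$ admissible solutions for all but finitely many ratios $k^*/k$.
\vspace{1mm}

$\bullet$ Lemma \ref{lem:BG} and (\ref{WG}) use only the $q$-commutation relations with $Y$. This suggests a similar factorization for tridiagonal pairs and for the open XXZ chain with arbitrary spins. Completeness for the homogeneous chain would need further arguments.
\vspace{1mm}

$\bullet$ We have excluded roots of unity, where (H3) does not apply and a reference state need not exist.

\appendix
\section{Comparison with the conventions of Baseilhac and Pimenta}\label{app}
The symbols $\mu,\mu',\nu,\nu',v,\alpha,\beta,\xi,\xi',\varphi,\varphi',\delta_g,\tilde\delta_g$ have their meaning from \cite[Section 3]{BP19}. We write $\ell,\ell_0$ for the dynamical labels called $m,m_0$ there. The dictionary is
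\begin{gather*}
r=\tfrac12q^{(\nu+\nu')/2},\quad \chi=-\tfrac12q^\nu D,\quad m=e^\mu,\quad n=e^{\mu'},\quad\zeta=v^2,\\
z=qu^2,\qquad x=\br z=\br q\,U .
\end{gather*}

\subsection{Creation operators}
Let $B^-$ be the image of (\ref{B}) under (\ref{sym}). Substituting (\ref{ZZ}) in \cite[Appendix A]{BP19} gives
\begin{align*}
\mathscr B^+(u,\ell)&=\frac{\chi q^\ell\,u^{-1}(u^2-u^{-2})}{D(\alpha q^{2\ell+2}-\beta)}\;B\big(x,\,rD\beta q^{-\ell}/\chi\big),\\
\mathscr B^-(u,\ell)&=\frac{\chi q^\ell\,u\,(u^2-u^{-2})}{D(\alpha q^{-2}-\beta q^{2\ell})}\;B^-\big(x,\,-rD\beta q^{\ell}/\chi\big).
\end{align*}
The special and diagonal cases correspond to $\beta=0$, that is, $t=0$.

For the generic case put $\hat\kappa=q^{(\varphi-\varphi'+\nu'-\nu)/2}\rho^{-1/2}$. With the gauge parameters chosen in \cite[Section 3.4]{BP19}, the leftmost operator of a Bethe state has label $\ell_0+2N-2$. Its parameter is $t=q^{\epsilon}\sigma$, where $\sigma=\hat\kappa e^{\xi}$ for $\epsilon=+$ and $\sigma=\hat\kappa e^{-\xi'}$ for $\epsilon=-$. These are roots of (\ref{p}) and of its image under (\ref{sym}), respectively.

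\subsection{Bethe equations}
For $\epsilon=+$, the functions in \cite{BP19} satisfy
\[
\Lambda_2^+(u)=ru^{-1}(u^2-u^{-2})(q^2u^2-q^{-2}u^{-2})\phi(z),\qquad r\Delta_{d,g}(q^{-1}u^{-1})=f(z).
\]
Their inhomogeneous term is $-\delta_NH$. Here $\delta_N=r\kappa/w_N$ in the diagonal case, and $\delta_N=(-1)^{N+1}\delta_g$ in the generic case. So (\ref{TQ}) is the T-Q relation of \cite[Section 4.1]{BP19}, with $\Lambda$ shifted by $(k_++k_-)\gamma_3$. Up to a non-zero constant factor, (\ref{BE}) is the polynomial system $P^M_a(U_i,\bar U_i)=0$ of Conjectures 2 and 3.

\subsection{Conjecture 1}
Put $u_0=u$ and $x_i=\br{qu_i^2}$. The right-hand side of Conjecture 1 is
\begin{equation}\label{rhs}
(-1)^N\delta_g\sum_{i=0}^N\frac{u_i^{-\epsilon}(u_i^2-u_i^{-2})H(x_i)}{\prod_{j\ne i}(x_i-x_j)}\,\big|\Psi^{N}_{g,\epsilon}\big((u_j)_{j\ne i},\ell_0\big)\big\rangle .
\end{equation}
The correct statement is that (\ref{rhs}) equals
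\begin{equation}\label{lhs}
\tilde\delta_g\,\mathscr B^\epsilon(u,\ell_0+2N-2)\,\big|\Psi^N_{g,\epsilon}(\bar u,\ell_0-2)\big\rangle .
\end{equation}
These are the labels produced by \cite[Lemma 3.6]{BP19}, and they agree with \cite[Proposition 4.1]{ABGP}.

To prove it, note that (\ref{lhs}) contains one more scalar prefactor than the states in (\ref{rhs}), namely that of the label $\ell_0-2$. With $\xi_+=\xi$ and $\xi_-=\xi'$, this prefactor is $u^{-\epsilon}(u^2-u^{-2})K_\epsilon$, where
\[
K_\epsilon=\frac{q^{\nu+(\varphi'-\varphi)/2+2N+1}\rho^{1/2}e^{\xi_\epsilon}}{2\,(1-e^{2\xi_\epsilon}q^{4N+2})}.
\]
The constant in Corollary \ref{cor:off} is
\begin{align*}
C_+&=(1-\hat\kappa e^{\xi+\mu'}q^{N+1})(1-\hat\kappa e^{\xi-\mu'}q^{3N+1}),\\
C_-&=(1-\hat\kappa e^{\mu-\xi'}q^{-N-1})(1-\hat\kappa e^{-\mu-\xi'}q^{-3N-1}).
\end{align*}
In the quotient $\delta_g/\tilde\delta_g$ one linear factor cancels, and what remains is $(-1)^NK_\epsilon C_\epsilon$. Corollary \ref{cor:off} therefore gives the equality of (\ref{rhs}) and (\ref{lhs}).

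In \cite{BP19}, both labels in (\ref{lhs}) are printed larger by $2$. That version cannot hold. For $\epsilon=+$, divide it by $u^{-1}(u^2-u^{-2})x_0$ and let $x_0\to\infty$. An operator $1-t'Y+t'^2$ with $t'\ne0$ would then act by one and the same scalar on all the states $\Psi_N$. For generic parameters these states span $V$, by Theorem \ref{thm:fact}, whereas $Y$ is not a scalar. The case $\epsilon=-$ follows by (\ref{sym}).

\begin{thebibliography}{99}
\bibitem{ABGP} J. Avan, S. Belliard, N. Grosjean and R.A. Pimenta, \emph{Modified algebraic Bethe ansatz for XXZ chain on the segment - III - Proof}, arXiv:1506.02147.
\bibitem{BP19} P. Baseilhac and R.A. Pimenta, \emph{Diagonalization of the Heun-Askey-Wilson operator, Leonard pairs and the algebraic Bethe ansatz}, Nucl. Phys. B 949 (2019) 114824; arXiv:1909.02464.
\bibitem{BP22} P. Baseilhac and R.A. Pimenta, \emph{The $q$-Racah polynomials from scalar products of Bethe states}, arXiv:2211.14727.
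\bibitem{BP25} P. Baseilhac and R.A. Pimenta, \emph{The $q$-Racah polynomials from scalar products of Bethe states II}, arXiv:2501.10310.
\bibitem{BTVZ} P. Baseilhac, S. Tsujimoto, L. Vinet and A. Zhedanov, \emph{The Heun-Askey-Wilson algebra and the Heun operator of Askey-Wilson type}, Ann. Henri Poincar\'e 20 (2019) 3091.
\bibitem{BCCV} P.-A. Bernard, G. Carcone, N. Cramp\'e and L. Vinet, \emph{Bethe ansatz diagonalization of the Heun-Racah operator}, arXiv:2209.09213.
\bibitem{BCSV} P.-A. Bernard, N. Cramp\'e, D. Shaaban Kabakibo and L. Vinet, \emph{Heun operator of Lie type and the modified algebraic Bethe ansatz}, arXiv:2011.11659.
\bibitem{BCV} P.-A. Bernard, N. Cramp\'e and L. Vinet, \emph{Time and band limiting operator and Bethe ansatz}, arXiv:2201.04589.
\bibitem{CLSW} J. Cao, H.-Q. Lin, K. Shi and Y. Wang, \emph{Exact solution of XXZ spin chain with unparallel boundary fields}, Nucl. Phys. B 663 (2003) 487.
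\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, \emph{Off-diagonal Bethe ansatz solutions of the anisotropic spin-$1/2$ chains with arbitrary boundary fields}, Nucl. Phys. B 877 (2013) 152.
\bibitem{Hu} H.-W. Huang, \emph{Finite-dimensional irreducible modules of the universal Askey-Wilson algebra}, Commun. Math. Phys. 340 (2015) 959; arXiv:1210.1740.
\bibitem{KMN} N. Kitanine, J.-M. Maillet and G. Niccoli, \emph{Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV}, arXiv:1401.4901.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Commun. Math. Phys. 288 (2009) 1.
\bibitem{T16} P. Terwilliger, \emph{Leonard triples of $q$-Racah type}, arXiv:1609.05488.
\bibitem{TV} P. Terwilliger and R. Vidunas, \emph{Leonard pairs and the Askey-Wilson relations}, arXiv:math/0305356.
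\bibitem{Z91} A.S. Zhedanov, \emph{``Hidden symmetry'' of Askey-Wilson polynomials}, Theor. Math. Phys. 89 (1991) 1146.
\end{thebibliography}

\end{document}
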